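\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dep}{depth}
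\DeclareMathOperator{\wid}{width}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Fiber-full modules and freeness of local cohomology without a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian algebra over a Noetherian local ring $B$, let $I\subset R$ be an ideal with $R/I$ finite over $B$, and let $M$ be a finitely generated $R$-module.
We determine when all the modules $\HH^i_I(M)$ are $B$-free. This removes both the grading and the freeness hypothesis on $M$ from a criterion of Cid-Ruiz.
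The answer is fiber-fullness together with a bound on certain cohomological dimensions.
The bound cannot be omitted, but it can be attained by enlarging the support: for a local homomorphism of excellent local rings, a module is fiber-full exactly when its local cohomology is flat for some support meeting the closed fiber only in the closed point.
The analogous statement fails for supports meeting the closed fiber in any positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B,\bb)$ be a Noetherian local ring, $R$ a Noetherian $B$-algebra, $I\subset R$ an ideal and $M$ a finitely generated $R$-module.
We ask when all the local cohomology modules $\HH^i_I(M)$ are free over $B$.
Earlier answers are of two kinds.

\begin{enumerate}[(a)]
\item \emph{An exact criterion in the graded case.}
Say that $M$ is \emph{fiber-full along $I$} if $M_P$ is $B$-flat for all primes $P\supset I+\bb R$ and the maps
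$$
\HH^i_I(M/\bb^qM)\;\longrightarrow\;\HH^i_I(M/\bb M)\qquad(i\ge0,\ q\ge1)
$$
are onto.
The term is due to Varbaro, and the notion grew out of work of Koll\'ar--Kov\'acs \cite{KK} and Dao--De Stefani--Ma \cite{DDM}.
When $R$ is positively graded over $B$, $I=[R]_+$, and $M$ is graded and $B$-free, Cid-Ruiz \cite[Theorem A]{CR} proved that all $\HH^i_I(M)$ are free if and only if $M$ is fiber-full, and that this is also equivalent to the freeness of the dual Ext modules.
The later developments in \cite{CRR1,CRR2,BCS} stay in the graded or projective setting.
Without a grading, the lifting condition is known to govern the flatness of Ext modules, and of local cohomology over an Artinian base; see \cite{KK,Yu}.

\smallskip
\item \emph{Generic freeness.}
Following Hochster--Roberts \cite{HR} and Koll\'ar \cite{Kol}, Smith \cite{Smith} showed that the modules $\HH^i_I(M)$ are generically free over a reduced base whenever $R/I$ is finite over that base.
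See \cite{HY} for a refinement and \cite{CCS,CRS} for related results.
Smith's theorem needs no grading, but it does not decide freeness at a given point of the base.
\end{enumerate}

Our first theorem is an exact criterion, as in (a), in the setting of Smith's theorem. The base need not be reduced, and $M$ is not assumed to be flat.

\begin{headthm}[Theorem~\ref{thm_A}]\label{thmA}
Suppose that $I=(f_1,\dots,f_r)$ and that $R/I$ is a finite $B$-module.
Let $T=B[[x_1,\dots,x_r]]$ and $\xx=(x_1,\dots,x_r)$.
View the $I$-adic completion $M^\wedge$ as a $T$-module through $x_i\mapsto f_i$, and put $N^j=\Ext^j_T(M^\wedge,T)$.
Consider the condition
\begin{equation}\tag{$\dagger$}\label{dagger}
\HH^p_\xx\big(\Ext^\ell_T(N^j,T)\big)=0\qquad\text{for all $j$, whenever $p+\ell>r$.}
\end{equation}
The following are equivalent:
\begin{enumerate}[\rm (1)]
\item Every $\HH^i_I(M)$ is $B$-free.
\item Every $\HH^i_I(M)$ is $B$-flat.
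\item Every $N^j$, with its $\xx$-adic topology, is isomorphic as a topological $B$-module to a product of copies of the discrete module $B$.
\item Every $N^j$ is $B$-flat, and \eqref{dagger} holds.
\item $M$ is fiber-full along $I$, and \eqref{dagger} holds.
\item $M$ is fiber-full along $I$, and every $\HH^i_I(M)$ is $\bb$-adically ideal-separated.
\end{enumerate}
If they hold, then for every $i$ and every $B$-algebra $C$ we have
\begin{enumerate}[\rm (i)]
\item $\HH^i_I(M)\cong\varinjlim_n\Hom_B(N^{r-i}/\xx^nN^{r-i},B)$ and $N^{r-i}\cong\Hom_B(\HH^i_I(M),B)$,
\item $\HH^i_I(M)\otimes_BC\cong\HH^i_I(M\otimes_BC)$,
\item $N^i\otimes_BC\cong\Ext^i_{T\otimes_BC}(M^\wedge\otimes_BC,T\otimes_BC)$.
\end{enumerate}
\end{headthm}

In the graded case \eqref{dagger} follows from fiber-fullness, so we recover the criterion of \cite{CR} (Remark~\ref{rem_graded}).
The hypothesis on $M$ can be dropped because flat local cohomology, with support in \emph{any} ideal, forces $M$ to be flat along the support (Theorem~\ref{thm_auto}).

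One would like to drop \eqref{dagger} as well.
For a fixed ideal this is impossible, even for a family of nodal curves with a section (Example~\ref{ex_node}).
However, fiber-fullness depends only on $V(I+\bb R)$, so we may change the support away from the closed fiber.
Our second theorem shows that the obstruction then disappears.

Suppose that $B\to(R,\mm)$ is a local homomorphism, and put
$$
\Phi=\{J\subset R\mid J+\bb R\text{ is $\mm$-primary}\},\qquad \HH^i_\Phi(-)=\varinjlim_{J\in\Phi}\HH^i_J(-).
$$
A \emph{regular presentation} of $R$ is a surjection of $B$-algebras $T\twoheadrightarrow R$, where $T$ is Noetherian, local and $B$-flat, and $T/\bb T$ is regular.
One exists if $R$ is essentially of finite type over $B$.
The completion $\widehat R$ always has one with $T$ complete \cite[Theorem 1.1]{AFH}.

\begin{headthm}[Theorem~\ref{thm_B}]\label{thmB}
Let $B\to(R,\mm)$ be a local homomorphism of Noetherian local rings such that either
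\begin{enumerate}[\rm (a)]
\item $R$ has a regular presentation, or
\item $B$ and $R$ are universally catenary with Cohen--Macaulay formal fibers (for example, excellent).
\end{enumerate}
Let $T\twoheadrightarrow\widehat R$ be a regular presentation.
For a finitely generated $R$-module $M$, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item For some $J\in\Phi$, every $\HH^i_J(M)$ is $B$-flat.
\item Each $I\in\Phi$ contains an ideal $J\in\Phi$ as in {\rm (1)}.
\item Every $\HH^i_\Phi(M)$ is $B$-flat.
\item Every $\Ext^j_T(\widehat M,T)$ is $B$-flat.
\item $\HH^i_\mm(M/\bb^qM)$ is $B/\bb^q$-free for all $i$ and $q$.
\item $M$ is fiber-full along $\mm$.
\end{enumerate}
The flat modules in {\rm (1)} and {\rm (3)} commute with arbitrary base change.
If $B$ is complete and $R/\mm$ is finite over $B/\bb$, the flat modules in {\rm (1)} are free.
\end{headthm}

The equivalence of (4), (5) and (6) follows the pattern of \cite{KK,CR}; the main new content is their equivalence with (1), (2) and (3).
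The theorem applies to $M=R$ whenever $R$ is $B$-flat and its closed fiber has liftable local cohomology, for instance to the Du Bois and $F$-pure families of \cite{KK}.
Under hypothesis (a) it also has a version for a single cohomological degree (Theorem~\ref{thm_degree}).

Over a base that is not local we obtain the following. Part (ii) is an analogue of Grauert's theorem.

\begin{headthm}[Theorem~\ref{thm_C}]\label{thmC}
Let $A$ be a Noetherian ring, $R$ a Noetherian $A$-algebra, $I\subset R$ an ideal with $R/I$ finite over $A$, and $M$ a finitely generated $R$-module.
All the $\HH^i_I(M)$ are $A$-projective in either of these cases:
\begin{enumerate}[\rm (i)]
\item They are all $A$-flat.
\item $A$ is reduced, $M$ is $A$-flat, and for all $i$ and $n$ the function
$\pp\mapsto\dim_{k(\pp)}\big(0:_{\HH^i_I(M\otimes_Ak(\pp))}I^n\big)$
is locally constant on $\Spec(A)$.
\end{enumerate}
\end{headthm}

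Examples show the limits of these results.
The conditions of Theorem~\ref{thmA} cannot be tested on discrete valuation rings.
In Theorem~\ref{thmB}, the modules $\HH^i_\Phi(M)$ need not be free, some hypothesis on the rings is necessary, and the closed point cannot be replaced by a closed subset of positive dimension of the closed fiber.
For an arbitrary ideal we have only the weaker criterion of Proposition~\ref{prop_inf}.

Section~\ref{sect_arb} treats arbitrary ideals.
Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sect_crit} and~\ref{sect_large}.
Section~\ref{sect_app} contains Theorem~\ref{thmC} and two cases in which \eqref{dagger} simplifies, and Section~\ref{sect_ex} contains the examples.

\section{Fiber-full modules along an arbitrary ideal}\label{sect_arb}

We start with the statements that need no hypothesis on the support.

\begin{setup}\label{setup_arb}
Let $(B,\bb,k)\to(R,\mm)$ be a local homomorphism of Noetherian local rings and $M$ a finitely generated $R$-module. Write $B_q=B/\bb^q$.
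Let $\Sigma$ be either $\{I\}$, for an ideal $I\subset\mm$, or the family $\Phi$.
In both cases the radical $\cc$ of $J+\bb R$ is the same for all $J\in\Sigma$.
Put $\HH^i_\Sigma=\varinjlim_{J\in\Sigma}\HH^i_J$.
\end{setup}

Since $R$ is local, the flatness requirement in the definition of fiber-fullness now says that $M$ is $B$-flat.

\begin{remark}\label{rem_basic}
We use the following standard facts.
\begin{enumerate}[(i)]
\item The $\HH^i_\Sigma$ are the derived functors of $\HH^0_\Sigma$. They commute with direct sums and vanish for $i>\dim R$.
Hence $\RG_\Sigma$ can be computed on unbounded complexes by acyclic modules, and it commutes with tensoring by a bounded above complex of free modules.
\item On modules killed by a power of $\bb$ we have $\HH^i_\Sigma=\HH^i_\cc$.
\item A $B$-module $H$ is \emph{$\bb$-adically ideal-separated} if $\aaa\otimes_BH$ is $\bb$-adically separated for every ideal $\aaa\subset B$.
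Free $B$-modules and finitely generated $R$-modules have this property.
For such $H$, flatness is equivalent to $\Tor_1^B(H,k)=0$, and also to the $B_q$-flatness of $H/\bb^qH$ for all $q$ \cite[Theorem 22.3]{Mat}.
\item Flat modules over an Artinian local ring are free, and so are projective modules over any local ring.
\end{enumerate}
\end{remark}

The first lemma says that local cohomology detects submodules.

\begin{lemma}\label{lem_sub}
Let $K\subset W$ be finitely generated $R$-modules with $K\ne0$ and $\bb K=0$.
Then $\HH^d_\Sigma(K)\to\HH^d_\Sigma(W)$ is nonzero for some $d$.
\end{lemma}
\begin{proof}
Let $\aaa=\Ann_R(K)$.
By the Artin--Rees lemma, $K$ injects into $W'=W/\aaa^nW$ for $n\gg0$.
Both $K$ and $W'$ have support $V(\aaa)$ and are killed by a power of $\bb$.
It is therefore enough to find $d$ such that $\HH^d_\cc(K)\to\HH^d_\cc(W')$ is nonzero.

Localize at a minimal prime of $\aaa+\cc$ and complete.
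We may then assume that $\cc=\mm$ and that $R$ is a quotient of a complete regular local ring $S$.
Let $d=\dim K$ and $c=\dim S-d$.
By local duality, the map in degree $d$ is Matlis dual to $\Ext^c_S(W',S)\to\Ext^c_S(K,S)$.
Choose $P\in\Supp_S(K)$ of height $c$.
Localized at $P$, the last map is the Matlis dual over $S_P$ of the inclusion $K_P\subset W'_P$ of nonzero modules of finite length. So it is nonzero.
\end{proof}

\begin{theorem}\label{thm_auto}
Assume Setup~\ref{setup_arb}, and suppose that every $\HH^i_\Sigma(M)$ is $B$-flat.
Then $M$ is $B$-flat, and $\HH^i_\Sigma(M)\otimes_BL\to\HH^i_\Sigma(M\otimes_BL)$ is bijective for all $i$ and all $B$-modules $L$.
In particular, $M$ is fiber-full along $\cc$.
\end{theorem}
\begin{proof}
By Remark~\ref{rem_basic}(i), $\RG_\Sigma(M)\Lo_BL\cong\RG_\Sigma(M\Lo_BL)$.
Since $\RG_\Sigma(M)$ has bounded flat cohomology, we get natural isomorphisms
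\begin{equation}\label{eq_kun}
\HH^i_\Sigma(M)\otimes_BL\;\cong\;\HH^i\big(\RG_\Sigma(M\Lo_BL)\big).
\end{equation}
So it suffices to prove that $M$ is flat.

We first show that $X=M\Lo_Bk$ has bounded homology.
By \eqref{eq_kun}, $\RG_\Sigma(X)$ is bounded.
Let $\mathcal K$ be the Koszul complex on generators of $\mm$.
The homology of $\mathcal K\otimes_RX$ is killed by $\mm$, so
$$
\mathcal K\otimes_RX\;\cong\;\RG_\Sigma(\mathcal K\otimes_RX)\;\cong\;\mathcal K\otimes_R\RG_\Sigma(X)
$$
is bounded.
If $Y$ is a complex with finitely generated homology modules and $y\in\mm$, then $\HH_n(Y)/y\HH_n(Y)$ embeds in the $n$-th homology of the cone of $y\colon Y\to Y$.
By Nakayama's lemma and induction, $\HH_n(X)\neq0$ implies $\HH_n(\mathcal K\otimes_RX)\ne0$.
Thus $X$ is bounded.

Suppose that $M$ is not flat.
Then there is a largest $s\ge1$ with $K=\Tor_s^B(M,k)\ne0$.
Take an exact sequence $0\to L\to G\to L'\to0$ of finitely generated $B$-modules, with $G$ free and $L'$ an $(s-1)$-st syzygy of $k$.
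Then $\Tor^B_{n}(M,L)=0$ for $n>0$, and $K$ is the kernel of $M\otimes_BL\to M\otimes_BG$.
By \eqref{eq_kun}, the map $\HH^i_\Sigma(M\otimes_BL)\to\HH^i_\Sigma(M\otimes_BG)$ is obtained by tensoring $L\hookrightarrow G$ with a flat module, so it is injective.
Hence $\HH^i_\Sigma(K)\to\HH^i_\Sigma(M\otimes_BL)$ is zero for all $i$. This contradicts Lemma~\ref{lem_sub}.
\end{proof}

The rest of this section uses Grothendieck's method for cohomology and base change (see \cite[\S III.12]{Har}; compare \cite{KK} and \cite[\S2]{CR}).

\begin{lemma}\label{lem_right}
Suppose that $M$ is $B$-flat, fix $i$, and put $\mathsf T^i(L)=\HH^i_I(M\otimes_BL)$.
If $\mathsf T^i(B_q)\to\mathsf T^i(k)$ is onto for all $q$, then $\mathsf T^i$ is right exact on $B$-modules of finite length.
\end{lemma}
\begin{proof}
For a finitely generated $B_q$-module $L$, consider the natural map $\mathsf T^i(B_q)\otimes_BL\to\mathsf T^i(L)$.
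It is onto for $L=k$. Since $\mathsf T^i$ is half exact, it is onto for all $L$ by induction on the length.
Hence $\mathsf T^i$ preserves surjections between such modules.
\end{proof}

\begin{proposition}\label{prop_inf}
For any ideal $I\subset\mm$, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $M$ is fiber-full along $I$.
\item $\HH^i_I(M/\bb^qM)$ is $B_q$-free for all $i$ and $q$.
\item $M$ and all the modules $\varprojlim_q\HH^i_I(M/\bb^qM)$ are $B$-flat.
\end{enumerate}
If these hold and every $\HH^i_I(M)$ is $\bb$-adically ideal-separated, then every $\HH^i_I(M)$ is $B$-flat.
\end{proposition}
\begin{proof}
Assume (1).
By Lemma~\ref{lem_right} and the long exact sequence, every $\mathsf T^i$ is exact on modules of finite length.
On finitely generated $B_q$-modules it therefore equals $\mathsf T^i(B_q)\otimes_{B_q}-$, and $\mathsf T^i(B_q)$ is $B_q$-flat. This gives (2).
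It also gives (3), because the limit of a surjective system of flat $B_q$-modules is $B$-flat \cite[Tag 0912]{Stacks}.

Assume (2). Theorem~\ref{thm_auto}, applied over $B_q$, shows that $M/\bb^qM$ is $B_q$-flat and that the required maps are onto. So (1) follows from Remark~\ref{rem_basic}(iii).

Assume (3). We show by descending induction that every $\mathsf T^i$ is right exact on modules of finite length, which gives (1).
If $\mathsf T^i$ is right exact, then $\mathsf T^i(B_{q+1})\otimes_BB_q=\mathsf T^i(B_q)$.
So $H=\varprojlim_q\mathsf T^i(B_q)$ satisfies $H/\bb^qH=\mathsf T^i(B_q)$ \cite[Tag 09B8]{Stacks}.
As $H$ is flat, $\mathsf T^i$ is exact, and then $\mathsf T^{i-1}$ is right exact.

For the last claim, run the same induction on all $B$-modules.
If $\mathsf T^i$ is right exact, it equals $\HH^i_I(M)\otimes_B-$.
Then $\HH^i_I(M)\otimes_BB_q$ is $B_q$-free by (2), and $\HH^i_I(M)$ is flat by Remark~\ref{rem_basic}(iii).
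Hence $\mathsf T^{i-1}$ is right exact.
\end{proof}

\section{A local freeness criterion without a grading}\label{sect_crit}

We now prove Theorem~\ref{thmA}. The setup covers two cases at once, since the second is needed for Theorem~\ref{thmB}.

\begin{setup}\label{setup_T}
Let $A\to T$ be a flat homomorphism of Noetherian rings and $x_1,\dots,x_r\in T$, in one of the following situations:
\begin{itemize}
\item[(P)] $T=A[[x_1,\dots,x_r]]$.
\item[(L)] $A=(B,\bb,k)\to(T,\nn)$ is a local homomorphism, $T/\bb T$ is regular of dimension $r$, and $x_1,\dots,x_r$ is a system of parameters of $T/\bb T$.
\end{itemize}
Put $\xx=(x_1,\dots,x_r)$ and $E=\HH^r_\xx(T)$, and let $\check C$ be the extended \v{C}ech complex on $x_1,\dots,x_r$.
Localizing (P) at a maximal ideal of $T$ gives an instance of (L).
Below, ``flat'' means flat over $A$ unless another ring is named.
\end{setup}

\begin{remark}\label{rem_T}
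\begin{enumerate}[(i)]
\item The sequence $x_1^n,\dots,x_r^n$ is $T$-regular with flat quotient \cite[Corollary to Theorem 22.5]{Mat}.
So $E$ is flat, and $\check C[r]$ is a $T$-flat resolution of $E$ that stays exact after tensoring over $A$.
Hence, for a $T$-module $M$ and an $A$-module $L$,
\begin{equation}\label{eq_tor}
\HH^{r-j}_\xx(M\otimes_AL)\cong\Tor_j^T(M,E\otimes_AL)\qquad\text{if $M$ is flat or $L=A$.}
\end{equation}
\item Let $N$ be a finitely generated flat $T$-module.
For a prime $P$ of $T$ over $\pp\subset A$, a minimal free resolution of $N_P$ remains a minimal free resolution modulo $\pp$.
Taking $P$ maximal gives $\pd_TN\le r$. In case (L), taking $\pp=\bb$ shows that the closed sets
$$
Z_\ell(N)=\{P\mid\pd_{T_P}N_P\ge\ell\}=\bigcup_{m\ge\ell}\Supp\Ext^m_T(N,T)
$$
satisfy $\dim\big(Z_\ell(N)\cap V(\bb T)\big)\le r-\ell$.
\item In case (P), $E$ is $A$-free on the monomials with all exponents negative.
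The residue pairing gives $E\otimes_AL\cong\varinjlim_n\Hom_A(T/\xx^n,L)$ and $\Hom_A(E,A)\cong T$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $N$ be a finitely generated $T$-module. For an $A$-module $L$, put
$$
N^*(L)=\Hom_T(N,E\otimes_AL).
$$
We call $N$ \emph{admissible} (for $\xx$) if it is flat and $\HH^p_\xx(\Ext^\ell_T(N,T))=0$ whenever $p+\ell>r$.
\end{definition}

The functor $N^*$ is left exact.
In case (P) we have $N^*(L)=\varinjlim_n\Hom_A(N/\xx^nN,L)$, the module of continuous $A$-linear maps from $N$ to the discrete module $L$.
In particular, $N^*(A)$ is the relative Matlis dual of \cite{Smith}.

The equivalence of (1) and (2) below is a case of a theorem of Dibaei and Yassemi on the cohomological dimension of complexes \cite{DY}. We give a direct proof.

\begin{lemma}\label{lem_cd}
For a finitely generated flat $T$-module $N$, the following are equivalent:
\begin{enumerate}[\rm (1)]
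\item $N$ is admissible.
\item $\Ext^m_T(N,E)=0$ for all $m>0$.
\item $\HH^p_\xx(T/P)=0$ for all $P\in\Supp N$ and all $p>r-\pd_{T_P}N_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_\bullet\to N$ be a bounded resolution by finitely generated projective modules, and put $Y=\Hom_T(P_\bullet,T)$.
Then $\Ext^m_T(N,E)=\HH^{m+r}(Y\otimes_T\check C)$.
The spectral sequence
$$
\HH^p_\xx(\Ext^\ell_T(N,T))\;\Rightarrow\;\HH^{p+\ell}(Y\otimes_T\check C)
$$
gives $(1)\Rightarrow(2)$.
A prime filtration of $\Ext^\ell_T(N,T)$ involves only primes of $Z_\ell(N)$, which gives $(3)\Rightarrow(1)$.

Assume (2), and let $P$ be maximal among the primes violating (3).
Put $\ell=\pd_{T_P}N_P$, and choose $p>r-\ell$ with $\HH^p_\xx(T/P)\ne0$.
The complex $Y\otimes_T\check C$ is bounded, has $T$-flat terms, and has no cohomology in degrees $>r$.
Hence $Y/PY\otimes_T\check C$ has no cohomology in degrees $>r$ either.

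We have $\HH^\ell(Y\otimes_Tk(P))=\Ext^\ell_{T_P}(N_P,k(P))\neq0$, so $k(P)[-\ell]$ is a direct summand of $Y\otimes_Tk(P)$.
Clearing denominators gives maps of complexes
$$
(T/P)[-\ell]\;\longrightarrow\;Y/PY\;\longrightarrow\;(T/P)[-\ell]
$$
whose composite is multiplication by some $a\in T\setminus P$.
Tensoring with $\check C$ and taking $\HH^{p+\ell}$, we see that $a$ kills $\HH^p_\xx(T/P)$.
So $\HH^p_\xx(T/P)$ embeds in $\HH^p_\xx(T/(P+aT))$.
A prime filtration of $T/(P+aT)$ then gives a prime $Q\supsetneq P$ with $\HH^p_\xx(T/Q)\ne0$.
Since $\pd_{T_Q}N_Q\ge\ell$, this contradicts the maximality of $P$.
\end{proof}

\begin{lemma}\label{lem_flat}
In case (L), let $N$ be a finitely generated $T$-module such that $N^*$ preserves surjections between $B$-modules of finite length. Then $N$ is flat.
\end{lemma}
\begin{proof}
Fix $q$, and let $\omega$ be the injective hull of $k$ over $B_q$.
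The ring $T_q=T/\bb^qT$ is Cohen--Macaulay with canonical module $T\otimes_B\omega$ \cite[Theorem 3.3.14]{BH}.
So $E\otimes_B\omega=\HH^r_\nn(T\otimes_B\omega)$ is the injective hull of the residue field of $T_q$.
For a finitely generated $B_q$-module $L$, the flatness of $E$ gives
$$
N^*(\Hom_B(L,\omega))\cong\Hom_T\big(N,\Hom_B(L,E\otimes_B\omega)\big)\cong\Hom_{T_q}(N\otimes_BL,\,E\otimes_B\omega).
$$
If $L'\subset L$, then $\Hom_B(L,\omega)\to\Hom_B(L',\omega)$ is onto.
By the hypothesis and the display, $N\otimes_BL'\to N\otimes_BL$ has a surjective Matlis dual, so it is injective.
Thus $N/\bb^qN$ is $B_q$-flat for all $q$, and $N$ is flat.
\end{proof}

The next proposition shows that admissibility is the condition under which relative Matlis duality works.

\begin{proposition}\label{prop_adm}
Let $N$ be a finitely generated $T$-module.
\begin{enumerate}[\rm (i)]
\item If $N$ is admissible, then $N^*$ is exact, $N^*(A)$ is flat, and $\Ext^m_T(N,E\otimes_AL)=0$ for all $m>0$ and all $L$. In case (P), $N^*(A)$ is $A$-projective.
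\item In case (P), if $N^*$ is exact, then $N$ is admissible.
\item In case (P) with $A$ local, $N$ is admissible if and only if, with its $\xx$-adic topology, it is a product of copies of the discrete module $A$. In that case $N\cong\Hom_A(N^*(A),A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
When $N$ is flat, let $P_\bullet\to N$ be a resolution of length at most $r$ by finitely generated projective modules, and put $G^\bullet=\Hom_T(P_\bullet,E)$.
The terms of $G^\bullet$ are flat, they are $A$-projective in case (P), and
$\HH^m(G^\bullet\otimes_AL)=\Ext^m_T(N,E\otimes_AL)$.

(i) By Lemma~\ref{lem_cd} the sequence
\begin{equation}\label{eq_G}
0\to N^*(A)\to G^0\to G^1\to\dots\to G^r\to0
\end{equation}
is exact.
Working from the right, all its kernels are flat, so it stays exact after tensoring with any $L$.
In case (P) the same argument shows that it splits. This proves (i).

(ii) Lemma~\ref{lem_flat}, applied at each maximal ideal of $T$, shows that $N$ is flat.
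Let $Q=\Coker(G^0\to G^1)$.
For an exact sequence $0\to L'\to L\to L''\to0$, the snake lemma gives an exact sequence
$$
N^*(L)\to N^*(L'')\to Q\otimes_AL'\to Q\otimes_AL.
$$
So $Q$ is flat.
The complex $G'=(Q\to G^2\to\dots\to G^r)$, starting in degree one, thus has flat terms, and $\HH^m(G'\otimes_AL)=\Ext^m_T(N,E\otimes_AL)$ for $m\ge1$.
By Lemma~\ref{lem_cd} we must show that $G'$ is exact.

Let $\pp\in\Spec(A)$, and consider the Noetherian ring $S=T\otimes_Ak(\pp)$.
By Remark~\ref{rem_T}(iii), $E\otimes_Ak(\pp)$ is the $\xx$-power torsion submodule of the injective $S$-module $\Hom_{k(\pp)}(S,k(\pp))$. So it is $S$-injective.
As $N$ is flat, $P_\bullet\otimes_Ak(\pp)$ is a resolution of $N\otimes_Ak(\pp)$.
Hence $G'\otimes_Ak(\pp)$ is exact for every $\pp$.

If $G'$ is not exact, choose an ideal $\aaa\subset A$ maximal such that $G'\otimes_AA/\aaa$ is not exact.
A prime filtration of $A/\aaa$ shows that $\aaa$ is prime.
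By maximality, each $a\in A\setminus\aaa$ acts bijectively on the cohomology of $G'\otimes_AA/\aaa$.
That cohomology therefore equals the cohomology of $G'\otimes_Ak(\aaa)$, which is zero. This is a contradiction.

(iii) Suppose that $N$ is admissible.
Apply $\Hom_A(-,A)$, with the topology of pointwise convergence, to the split sequence \eqref{eq_G}.
By Remark~\ref{rem_T}(iii) we get a split exact sequence of topological $A$-modules
$$
0\to P_r\to\dots\to P_0\to\Hom_A(N^*(A),A)\to0
$$
in which each $P_m$ has its $\xx$-adic topology.
Hence $N\cong\Hom_A(N^*(A),A)$ topologically. This is a product of copies of $A$, since $N^*(A)$ is free.

Conversely, a continuous linear map from a product of copies of $A$ to a discrete module $L$ factors through finitely many coordinates.
So if $N$ is such a product, then $N^*(L)$ is naturally a direct sum of copies of $L$, and (ii) applies.
\end{proof}

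We now fix a finitely generated $T$-module $M$, not assumed flat, and a resolution $F_\bullet\to M$ by free modules of finite rank.
Put $F^j=\Hom_T(F_j,T)$ and
$$
N^j=\Ext^j_T(M,T),\qquad D^j=\Coker(F^{j-1}\to F^j),\qquad U^j=\IM(F^j\to F^{j+1}).
$$
As in \cite{Smith} and \cite{CR}, we compute local cohomology by breaking $F^\bullet$ into the short exact sequences
\begin{equation}\label{eq_ses}
0\to N^j\to D^j\to U^j\to0,\qquad 0\to U^j\to F^{j+1}\to D^{j+1}\to0.
\end{equation}

\begin{lemma}\label{lem_ND}
The following statements hold, and they remain true with ``flat'' in place of ``admissible''.
\begin{enumerate}[\rm (i)]
\item If $D^{j+1}$ is admissible, then so is $U^j$, and $N^j$ is admissible if and only if $D^j$ is.
\item All $N^j$ are admissible if and only if all $D^j$ are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_cd}(2), the admissible modules include the projective ones and are closed under extensions and kernels of surjections. The same is true of flat modules.
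This gives (i) and the ``if'' part of (ii).

For the converse we may localize and assume that $T$ is local.
Each $N^j$ has finite projective dimension, and $D^0=F^0$.
By \eqref{eq_ses} and ascending induction, each $D^j$ has finite projective dimension. So $\pd_TD^j\le\dep T$ for all $j$.
Let $\mathsf F_m$ stand for $\Tor^A_m(-,L)$ or, in the admissible case, also for $\Ext^m_T(-,E)$.
Then $\mathsf F_m(D^j)=0$ for all $j$ when $m>\dep T$.
If $m\ge1$ and $\mathsf F_{m+1}(D^{j+1})=0$, then \eqref{eq_ses} gives $\mathsf F_m(U^j)=0$, and then $\mathsf F_m(D^j)=0$.
Descending induction on $m$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem_dual}
\begin{enumerate}[\rm (i)]
\item If $D^{j+1}$ is admissible, then $\HH^{r-j}_\xx(M\otimes_AL)\cong(N^j)^*(L)$, provided that $M$ is flat or $L=A$.
\item If $M$ is flat, then $\HH^{r-j}_\xx(M\otimes_A-)$ preserves a given surjection of $A$-modules if and only if $(D^j)^*$ does.
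\item In case (L), if $M$ is fiber-full along $\xx$, then all $D^j$ and all $N^j$ are flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F_\bullet\otimes_T(E\otimes_AL)=\Hom_T(F^\bullet,E\otimes_AL)$, there is a natural exact sequence
$$
(F^{j+1})^*(L)\to(D^j)^*(L)\to\Tor_j^T(M,E\otimes_AL)\to0.
$$
The functor $(F^{j+1})^*$ is exact, so (ii) follows from \eqref{eq_tor}.
If $D^{j+1}$ is admissible, then so is $U^j$. By Proposition~\ref{prop_adm}(i), both sequences \eqref{eq_ses} then stay exact under $\Hom_T(-,E\otimes_AL)$.
So the cokernel above is $(N^j)^*(L)$, which proves (i).
Part (iii) follows from (ii) and Lemmas~\ref{lem_right}, \ref{lem_flat} and~\ref{lem_ND}.
\end{proof}

\begin{proposition}\label{prop_key}
If all $N^j$ are admissible, then $\HH^{i}_\xx(M)\cong(N^{r-i})^*(A)$ is flat for all $i$, and it is $A$-projective in case (P).
Conversely, in case (P), if all $\HH^i_\xx(M)$ are flat, then all $N^j$ are admissible.
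\end{proposition}
\begin{proof}
The first assertion combines Lemma~\ref{lem_ND}(ii), Lemma~\ref{lem_dual}(i) and Proposition~\ref{prop_adm}(i).

For the converse, apply Theorem~\ref{thm_auto} at each maximal ideal of $T$.
It shows that $M$ is flat and that every functor $\HH^i_\xx(M\otimes_A-)$ is exact.
By Lemma~\ref{lem_dual}(ii), every $(D^j)^*$ is exact.
So every $D^j$ is admissible by Proposition~\ref{prop_adm}(ii), and every $N^j$ is admissible by Lemma~\ref{lem_ND}.
\end{proof}

\begin{remark}\label{rem_red}
We use Smith's reduction to case (P) \cite[\S2]{Smith}.
Let $R$ be a Noetherian $A$-algebra and $I=(f_1,\dots,f_r)$ an ideal with $R/I$ finite over $A$.
The $I$-adic completion $R^\wedge$ is finite over $T=A[[x_1,\dots,x_r]]$ through $x_i\mapsto f_i$ \cite[Theorem 8.4]{Mat}.
For a finitely generated $R$-module $M$, flat base change gives $\HH^i_I(M\otimes_AL)=\HH^i_\xx(M^\wedge\otimes_AL)$ for all $L$.
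Moreover, $M^\wedge$ is flat if and only if $M_P$ is flat for all maximal ideals $P\supset I$.
When $A=B$ is local, these are the primes containing $I+\bb R$. So $M$ is fiber-full along $I$ if and only if $M^\wedge$ is fiber-full along $\xx$.
\end{remark}

We can now assemble the proof of the criterion.

\begin{theorem}\label{thm_A}
Under the hypotheses of Theorem~\ref{thmA}, conditions {\rm (1)--(6)} there are equivalent, and they imply {\rm (i)--(iii)}.
\end{theorem}
\begin{proof}
By Remark~\ref{rem_red} we may assume that $R=T$ and $I=\xx$. We are then in both case (P) and case (L).

Condition (4) says that all $N^j$ are admissible.
So Proposition~\ref{prop_key} gives $(1)\Leftrightarrow(2)\Leftrightarrow(4)$, and Proposition~\ref{prop_adm}(iii) gives $(3)\Leftrightarrow(4)$.
By Theorem~\ref{thm_auto}, these conditions imply that $M$ is fiber-full. Hence they imply (5) and (6).
The implication $(5)\Rightarrow(4)$ follows from Lemma~\ref{lem_dual}(iii), and $(6)\Rightarrow(2)$ from Proposition~\ref{prop_inf}.

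Assertion (i) is contained in Propositions~\ref{prop_key} and~\ref{prop_adm}(iii), and (ii) in Theorem~\ref{thm_auto}.
Finally, $M$ and all $D^j$ are flat.
So $F_\bullet\otimes_BC$ resolves $M\otimes_BC$, and the sequences \eqref{eq_ses} stay exact after tensoring with $C$. This gives (iii).
\end{proof}

\begin{remark}\label{rem_graded}
Let $M$ be a finitely generated graded module over a positively graded polynomial ring $S=B[x_1,\dots,x_r]$, and let $I=[S]_+$.
Then $N^j=\prod_\nu[\Ext^j_S(M,S)]_\nu$, and its $\xx$-adic topology is the product topology.
If $N^j$ is flat, each factor is free of finite rank, so $N^j$ is admissible by Proposition~\ref{prop_adm}(iii).
Thus \eqref{dagger} can be erased from (4) and (5).
With no assumption on $M$, the following are then equivalent: all $\HH^i_I(M)$ are free; $\Ext^j_S(M,S)$ is free for all $j\ge0$; $M$ is fiber-full.
\end{remark}

\section{Flatness after enlarging the support}\label{sect_large}

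Here we prove Theorem~\ref{thmB}. We keep Setup~\ref{setup_arb}.
For a regular presentation $T$ we write $r=\dim T/\bb T$.
Every system of parameters of $T/\bb T$ puts us in case (L), and fiber-fullness along $\xx$ is the same as fiber-fullness along $\nn$.

The main point is that every flat module is admissible for suitable parameters.
We choose them in radicals of annihilators of Ext modules, in the spirit of Cuong's $p$-standard systems of parameters \cite{Cuong}.

\begin{lemma}\label{lem_par}
Let $\pi\colon T\twoheadrightarrow R'$ be a regular presentation and $N$ a finitely generated $B$-flat $T$-module. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $R'=R$.
\item $R'=\widehat R$, and each $Z_\ell(N)$ is the preimage in $\Spec(\widehat R)\subset\Spec(T)$ of a closed subset $V(\cc_\ell)\subset\Spec(R)$.
\end{enumerate}
Then for each $I\in\Phi$ there are $x_1,\dots,x_r\in\pi^{-1}(I)$, forming a system of parameters of $T/\bb T$, for which $N$ is admissible.
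\end{lemma}
\begin{proof}
Consider the subring $T'=\pi^{-1}(R)$ of $T$.
For $1\le\ell\le r$ there is an ideal $\aaa_\ell\subset\pi^{-1}(I)$ of $T'$ with
$$
V(\aaa_\ell T)=Z_\ell(N)\cup V(IR').
$$
In case (a) this is clear, since $T'=T$. In case (b) take $\aaa_\ell=\pi^{-1}(I\cc_\ell)$.
By Remark~\ref{rem_T}(ii) and the definition of $\Phi$, we have $\dim T/(\aaa_\ell T+\bb T)\le r-\ell$.

Suppose that $x_1,\dots,x_{\ell-1}$ have been chosen and are part of a system of parameters of $T/\bb T$.
The minimal primes of $\bb T+(x_1,\dots,x_{\ell-1})$ have dimension $r-\ell+1$, so none of them contains $\aaa_\ell$.
Prime avoidance in $T'$ gives $x_\ell\in\aaa_\ell$ outside all of them.
In this way we obtain a system of parameters.

Since $Z_1(N)\supset Z_2(N)\supset\cdots$, the elements $x_1,\dots,x_\ell$ act nilpotently on $\Ext^\ell_T(N,T)$.
The local cohomology of this module along $\xx$ is therefore computed by $x_{\ell+1},\dots,x_r$, and it vanishes in degrees $>r-\ell$.
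\end{proof}

The next proposition verifies hypothesis (b) of the lemma.
For a module $H$ over a local ring $S$ with residue field $\kappa$, write $\wid H=\inf\{m\mid\Tor^S_m(\kappa,H)\ne0\}$.
The width of the Matlis dual of a finitely generated module is the depth of that module.

\begin{proposition}\label{prop_desc}
Suppose that $B$ and $R$ are universally catenary with Cohen--Macaulay formal fibers, and that $M$ is fiber-full along $\mm$.
Let $T\twoheadrightarrow\widehat R$ be a regular presentation with $T$ complete, and put $N^j=\Ext^j_T(\widehat M,T)$.
Then each $Z_\ell(N^j)$ is the preimage in $\Spec(\widehat R)$ of a closed subset of $\Spec(R)$.
\end{proposition}
\begin{proof}
The $T$-module $\widehat M$ is fiber-full along $\nn$, so its modules $N^j$ and $D^j$ are flat by Lemma~\ref{lem_dual}(iii).
The faithfully flat map $\Spec(\widehat R)\to\Spec(R)$ is a topological quotient map.
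So it suffices to show, for $\PP\in\Spec(\widehat R)$, that $\pd_{T_\PP}N^j_\PP$ depends only on $P=\PP\cap R$.
Let $\pp=P\cap B$.
By flatness, reduction modulo $\pp$ commutes with forming $N^j$ and $D^j$, and it does not change this projective dimension.
So we may assume that $B$ is a domain and $\pp=0$.
By Ratliff's theorem \cite[Theorem 31.7]{Mat}, both $\widehat B$ and $\widehat R/P\widehat R$ are equidimensional.

\emph{Step 1: the ring $T_\PP$.}
Let $\omega^\bullet$ be the normalized dualizing complex of $\widehat B$.
The generic formal fiber of $B$ is Cohen--Macaulay and $\widehat B$ is equidimensional. So $\omega^\bullet$, localized at $\PP\cap\widehat B$, has cohomology only in degree $-\dim B$.
The map $\widehat B\to T$ is flat with regular closed fiber of dimension $r$. Hence $T\otimes_{\widehat B}\omega^\bullet[r]$ is the normalized dualizing complex of $T$.
Localizing at $\PP$, we find that $T_\PP$ is Cohen--Macaulay of dimension
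$$
h=\dim B+r-\dim\widehat R/\PP,
$$
and that it has a canonical module $\Omega$.

\emph{Step 2: projective dimension as a width.}
A finitely generated $T_\PP$-module $W$ of finite projective dimension is Tor-independent from the maximal Cohen--Macaulay module $\Omega$, and $\dep(W\otimes\Omega)=h-\pd W$ \cite[Theorem 1.2]{Aus}.
This applies to the localizations of all modules in \eqref{eq_ses}.
So $\Ext^j_{T_\PP}(\widehat M_\PP,\Omega)=N^j_\PP\otimes\Omega$, and local duality gives
\begin{equation}\label{eq_w1}
\wid\HH^{h-j}_\PP(\widehat M_\PP)=h-\pd_{T_\PP}N^j_\PP.
\end{equation}
Here the zero module has width $\infty$ and projective dimension $-\infty$.

\emph{Step 3: descent to $R_P$.}
The flat map $R_P\to\widehat R_\PP$ has a Cohen--Macaulay closed fiber of dimension $c=\dim R/P-\dim\widehat R/\PP$.
Lift a system of parameters of this fiber to $\widehat R_\PP$.
As in Remark~\ref{rem_T}(i), its \v{C}ech complex is quasi-isomorphic to $E'[-c]$ for an $R_P$-flat module $E'$.
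Hence
$$
\HH^{i+c}_\PP(\widehat M_\PP)\cong\HH^i_P(M_P)\otimes_{R_P}E'\qquad\text{and}\qquad k(\PP)\Lo_{\widehat R_\PP}E'\cong k(\PP)[c].
$$
It follows that $\wid\HH^{i+c}_\PP(\widehat M_\PP)=c+\wid\HH^i_P(M_P)$.
Together with \eqref{eq_w1} this gives
$$
\pd_{T_\PP}N^j_\PP=(h-c)-\wid\HH^{h-c-j}_P(M_P).
$$
The right side depends only on $P$, because $h-c=\dim B+r-\dim R/P$.
\end{proof}

\begin{theorem}\label{thm_B}
Under the hypotheses of Theorem~\ref{thmB}, conditions {\rm (1)--(6)} there are equivalent, and the assertions on base change and freeness hold.
\end{theorem}
\begin{proof}
Clearly $(2)\Rightarrow(1)$. Also $(2)\Rightarrow(3)$, since a direct limit of flat modules is flat.
Theorem~\ref{thm_auto} gives $(1)\Rightarrow(6)$, $(3)\Rightarrow(6)$ and the assertion on base change.
Proposition~\ref{prop_inf} gives $(5)\Leftrightarrow(6)$.
Fiber-fullness is unaffected by passing from $M$ to the $T$-module $\widehat M$, so $(6)\Rightarrow(4)$ follows from Lemma~\ref{lem_dual}(iii).

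$(4)\Rightarrow(6)$.
By Lemma~\ref{lem_ND}(ii), all the modules $D^j$ attached to $\widehat M$ are flat.
Apply Lemma~\ref{lem_par}(a) to the identity presentation of $T$. We get parameters for which $D^0\oplus\dots\oplus D^{r+1}$ is admissible.
Then $N^0,\dots,N^r$ are admissible by Lemma~\ref{lem_ND}(i).
By Lemma~\ref{lem_dual}(i) and Proposition~\ref{prop_adm}(i), every $\HH^i_\xx(\widehat M)$ is flat.
So $\widehat M$ is fiber-full by Theorem~\ref{thm_auto}.

$(6)\Rightarrow(2)$.
Neither condition involves $T$, so we may choose a new presentation $\pi\colon T\twoheadrightarrow R'$.
Under hypothesis (a) take $R'=R$. Under hypothesis (b) take $R'=\widehat R$, with $T$ complete.
Let $M'=M\otimes_RR'$.
The modules $\Ext^j_T(M',T)$ are flat by Lemma~\ref{lem_dual}(iii), and they vanish for $j>r$.
Apply Lemma~\ref{lem_par} to their direct sum, using Proposition~\ref{prop_desc} under hypothesis (b).
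We obtain parameters $x_1,\dots,x_r$ with $\pi(x_\ell)\in I$ for which all these modules are admissible.
The ideal $J=(\pi(x_1),\dots,\pi(x_r))\subset I$ of $R$ belongs to $\Phi$.
By Proposition~\ref{prop_key}, every $\HH^i_J(M)\otimes_RR'=\HH^i_\xx(M')$ is $B$-flat.
Since $R\to R'$ is faithfully flat, every $\HH^i_J(M)$ is $B$-flat.

Finally, suppose that $B$ is complete and $R/\mm$ is finite over $k$.
Then $R/J$ is finite over $B$ for every $J\in\Phi$ \cite[Theorem 8.4]{Mat}, and Theorem~\ref{thmA} turns flatness into freeness.
\end{proof}

The same method gives Grothendieck's theorem on cohomology and base change for $\HH^i_\Phi$.

\begin{theorem}\label{thm_degree}
Suppose that $R$ has a regular presentation and that $M$ is $B$-flat. For a fixed integer $i$, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\HH^i_\mm(M/\bb^qM)\to\HH^i_\mm(M/\bb M)$ is onto for all $q$.
\item Each $I\in\Phi$ contains some $J\in\Phi$ such that $\HH^i_J(M)\otimes_BL\to\HH^i_J(M\otimes_BL)$ is bijective for all $B$-modules $L$.
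\item $\HH^i_\Phi(M)\otimes_BL\to\HH^i_\Phi(M\otimes_BL)$ is bijective for all $B$-modules $L$.
\item $\HH^i_\Phi(M)\to\HH^i_\mm(M/\bb M)$ is onto.
\end{enumerate}
If they hold, then $\HH^i_\Phi(M)$ is $B$-flat if and only if they also hold for $i-1$.
\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ are immediate.
Assume (1), and view $M$ as a module over a regular presentation $T$.
By Lemmas~\ref{lem_right}, \ref{lem_dual}(ii) and~\ref{lem_flat}, the module $D^{r-i}$ is flat.
By Lemma~\ref{lem_par}(a) it is admissible for parameters that generate an ideal $J\subset I$ of $R$.
By Proposition~\ref{prop_adm}(i) and Lemma~\ref{lem_dual}(ii), the functor $\HH^i_J(M\otimes_B-)$ is right exact.
It commutes with direct sums, so (2) follows.

By (3), $\HH^i_\Phi(M)$ is flat if and only if $\HH^i_\Phi(M\otimes_B-)$ is left exact.
By the long exact sequence, this happens if and only if $\HH^{i-1}_\Phi(M\otimes_B-)$ is right exact, which is (3) for $i-1$.
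\end{proof}

\section{Applications of the criterion}\label{sect_app}

We first treat bases that are not local.

\begin{theorem}\label{thm_C}
In both cases of Theorem~\ref{thmC}, all the $\HH^i_I(M)$ are $A$-projective.
\end{theorem}
\begin{proof}
By Remark~\ref{rem_red} we may assume that $R=T$ is as in case (P).
Case (i) is Proposition~\ref{prop_key}.

In case (ii) we have $\pd_TM\le r$, so $D^j$ is projective for $j>r$.
We show by descending induction that every $D^j$ is admissible.
Suppose that $D^{j+1}$ is. Then Lemma~\ref{lem_dual}(i) gives
$$
\big(0:_{\HH^{r-j}_\xx(M\otimes_Ak(\pp))}\xx^n\big)\;\cong\;\Hom_A\big(N^j/\xx^nN^j,k(\pp)\big).
$$
So the finitely generated $A$-module $N^j/\xx^nN^j$ has locally constant fiber dimension. Since $A$ is reduced, it is projective.
Hence $(N^j)^*=\varinjlim_n\Hom_A(N^j/\xx^nN^j,-)$ is exact.
By Proposition~\ref{prop_adm}(ii) and Lemma~\ref{lem_ND}(i), both $N^j$ and $D^j$ are admissible.
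Proposition~\ref{prop_key} completes the proof.
\end{proof}

Next we make \eqref{dagger} explicit for Cohen--Macaulay fibers and for bases of dimension one. We use the notation and hypotheses of Theorem~\ref{thmA}.

\begin{corollary}\label{cor_CM}
Suppose that $M$ is $B$-flat and that $\HH^i_I(M/\bb M)=0$ for $i\ne d$. Then $M$ is fiber-full along $I$. All the $\HH^i_I(M)$ are $B$-free if and only if $\HH^p_I(M)=0$ for $p>d$.
\end{corollary}
\begin{proof}
By induction on the length, $\HH^{d+1}_I(M\otimes_BL)=0$ for $L$ of finite length. So $M$ is fiber-full.
Hence all $D^j$ are flat, and $N^j/\bb N^j=\Ext^j_{T/\bb T}(M^\wedge/\bb M^\wedge,T/\bb T)$.
Local duality and Nakayama's lemma give $N^j=0$ for $j\ne r-d$.
Since $\pd_TM^\wedge<\infty$, the module $\Ext^\ell_T(N^{r-d},T)$ is $M^\wedge$ for $\ell=r-d$ and zero otherwise.
So \eqref{dagger} says that $\HH^p_I(M)=0$ for $p>d$.
\end{proof}

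\begin{corollary}\label{cor_one}
Suppose that $\dim B=1$, and let $\widehat T=\widehat B[[x_1,\dots,x_r]]$.
All the $\HH^i_I(M)$ are $B$-free if and only if $M$ is fiber-full along $I$ and
$\dim\widehat T/(P+\xx\widehat T)>0$
for every $j$ and every associated prime $P\not\supset\bb$ of $N^j\otimes_T\widehat T$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thmA} and Lemma~\ref{lem_dual}(iii), it suffices to decide when a flat module $N=N^j$ is admissible.
By faithful flatness we may assume that $B$ is complete, so that $T=\widehat T$.

We test condition (3) of Lemma~\ref{lem_cd} at $P\in\Supp N$. Let $\ell=\pd_{T_P}N_P$.
Remark~\ref{rem_T}(ii) gives $\dim T/(P+\bb T)\le r-\ell$, so the condition holds if $P\supset\bb$.
Otherwise $\dim T/P\le r-\ell+1$.
By the Lichtenbaum--Hartshorne theorem \cite[Theorem 8.2.1]{BS}, the local cohomology of a complete local domain along a proper ideal is nonzero in the degree of its dimension exactly when the ideal is primary to the maximal ideal.
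So the condition fails at $P$ exactly when
$$
\dim T/P=r-\ell+1\qquad\text{and}\qquad\dim T/(P+\xx)=0.
$$
Now $P$ lies over a minimal prime $\pp$ of $B$, and $T/\pp T$ is Cohen--Macaulay of dimension $r+1$.
Hence $T_P$ is Cohen--Macaulay of dimension $r+1-\dim T/P$.
By the Auslander--Buchsbaum formula, the first equality says that $P$ is associated to $N$.
\end{proof}

\section{Sharpness of the results}\label{sect_ex}

The first two examples concern Theorem~\ref{thmA}. In both, $V(I)$ is a section of a flat family of plane curves. We write $k$ for a field.

\begin{example}[Condition \eqref{dagger} cannot be omitted]\label{ex_node}
Let $B=k[[t]]$, $R=B[x,y]/(x(y-t))$ and $I=(x,y)$.
By Corollary~\ref{cor_CM}, $R$ is fiber-full along $I$.
However, $\HH^2_I(R)$ surjects onto $\HH^2_I(R/(y-t))=\HH^2_{(x,t)}(B[x])\ne0$.
So the modules $\HH^i_I(R)$ are not all flat.
\end{example}

\begin{example}[There is no valuative criterion]
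We use a variant of Hartshorne's hypersurface \cite{Har70}.
Let $B=k[[s,t]]$, $f=x(s+x)+y(t+y^2)$, $R=B[x,y]/(f)$ and $I=(x,y)$. Again $R$ is fiber-full along $I$.
In the quotient $R/(s+x,t+y^2)\cong k[[x,y]]$, the ideal $I$ becomes the maximal ideal.
So $\HH^2_I(R)\ne0$, and the $\HH^i_I(R)$ are not all flat.

Now let $B\to V$ be any homomorphism to a discrete valuation ring with residue field $\kappa$.
The image of $f$ in $\kappa[[x,y]]$ is $x^2+y^3$ or has order one, so it is irreducible.
Hence $f$ is prime in $\widehat V[[x,y]]$, and it lies in $(x,y)$.
The only nonzero Ext module is $\widehat V[[x,y]]/(f)$.
By Corollaries~\ref{cor_CM} and~\ref{cor_one}, all the $\HH^i_I(R\otimes_BV)$ are $V$-free.
\end{example}

The remaining examples concern Theorem~\ref{thmB}.

\begin{example}[$\HH^i_\Phi$ need not be free]
Let $B=k[[t]]$ and $R=B[[x]]$. Then $H=\HH^1_\Phi(R)=R_{(t)}/R$ is flat, and $H/tH=k((x))/k[[x]]$ has countable dimension.
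The classes of $1/(x-a)$, for $a\in tB$, form an uncountable $B$-linearly independent set. So $H$ is not free.
\end{example}

\begin{example}[Some hypothesis on the rings is needed]
By Lech's theorem \cite{Lech}, a complete local ring of positive depth containing a field is the completion of a Noetherian local domain.
Let $k=\mathbb F_p$, and let $R$ be such a domain with $\widehat R=k[[x,y,z]]/(xy,xz)$.
Choose $0\ne t\in\mm$ and let $B=k[t]_{(t)}$.

There is an exact sequence $0\to k[[x]]\to\widehat R\to k[[y,z]]\to0$.
It shows that the nonzero modules $\Ext^j_T(\widehat R,T)$ are $k[[y,z]]$ and $k[[x]]$.
Both are $B$-flat, since $t$ is a nonzerodivisor on $\widehat R$.
So Theorem~\ref{thmB}, applied to $\widehat R$, shows that $R$ is fiber-full along $\mm$.

Every $J\in\Phi$ is nonzero, so $\HH^0_J(R)=0$.
Hence $\HH^0_\mm(R/tR)$ embeds in the $t$-torsion of $\HH^1_J(R)$. It is nonzero because $\dep R=1$.
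Thus $\HH^1_J(R)$ is not flat for any $J\in\Phi$.
\end{example}

\begin{example}[Supports of positive dimension]
Fix $d\ge1$. Let
$$
R=\mathbb C[[x,y,z,w_1,\dots,w_{d-1}]],\qquad t=x^3+y^3+z^3,\qquad B=\mathbb C[[t]].
$$
Let $X\subset\mathbb P^2$ be the elliptic curve $t=0$, with a flex as origin, and let $\xi\in X$ be a point of infinite order.
Let $I\subset R$ be generated by two independent linear forms in $x,y,z$ vanishing at $\xi$.
Then $t\in I$ and $\dim R/I=d$.
We claim that $R$ is fiber-full along $I$, but that $\HH^2_J(R)$ is not flat for any ideal $J$ with $\sqrt{J+tR}=I$.

The ring $S=\mathbb C[[x,y,z]]/(t)$ is a complete normal domain of dimension two, and $IS$ is a prime of height one.
By the Lichtenbaum--Hartshorne theorem, $\HH^i_I(S)\ne0$ exactly for $i=1$.
The same holds for the faithfully flat extension $R/tR$ of $S$.
So $\HH^2_I(tR/t^qR)=0$ for all $q$, and $R$ is fiber-full along $I$.

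Suppose that $J\subset gR$ for a nonunit $g$.
Setting the $w_i$ equal to zero gives an element of $S$ whose divisor is $m\,[IS]$ for some $m>0$.
The local ring at the vertex of the cone over $X$ has class group $\mathrm{Pic}(X)/\mathbb Z\,\mathcal O_X(1)$ \cite[Exercise II.6.3]{Har}. This group injects into the class group of the completion $S$.
So $m\xi$ is linearly equivalent to a multiple of a line section, and $\xi$ is a torsion point. This is a contradiction.

Since $R$ is regular, it follows that $J$ has grade at least two, so $\HH^1_J(R)=0$.
Therefore $\HH^1_J(R/tR)=\HH^1_I(R/tR)\neq0$ embeds in the $t$-torsion of $\HH^2_J(R)$. This proves the claim.
The embeddings are compatible as $J$ varies, so the direct limit of the modules $\HH^2_J(R)$ is not flat either.
\end{example}

\end{document}
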